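\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\rmd}{{\rm d}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Hawkes processes with multiplicative inhibition:\\
a short proof of the convergence theorem, and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the main theorem of Duval, Lu\c con and Pouzat on the longtime behavior of two mean-field populations of Hawkes processes coupled by multiplicative inhibition. We first give a one-page proof, in which one elementary lemma on a scalar equation is applied once to each population. It yields every assertion of the theorem except one, the unconditional boundedness of the inhibitory intensity. We then show by an explicit example that this assertion is false. We prove that it holds when the feedback has no dead time, and also under the hypothesis of the convergence part of the theorem. Under that hypothesis the intensities always converge, so the a priori condition of the original statement can be removed.
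\end{abstract}

\section{Introduction}

\subsection{Biological setting}

An excitatory population of neurons $A$ sustains its own activity and drives an inhibitory population $B$, which in turn slows $A$ down. In the model of Duval, Lu\c con and Pouzat \cite{DLP}, inhibition multiplies the firing rate of $A$ by a factor between $0$ and $1$. The question is whether this loop keeps the two firing rates bounded and brings them to equilibrium.

\subsection{The model}

Write $k*x(t)=\int_0^t k(s)x(t-s)\,\rmd s$. In the large population limit, the intensities of the linear model of \cite{DLP} solve
\begin{equation}\label{eq:model}
\begin{cases}
\lambda^A=\big(\mu_A+k_1*\lambda^A\big)\,\varphi\big(k_2*\lambda^B\big),\\[2pt]
\lambda^B=\mu_B+k_3*\lambda^B+\psi\big(k_4*\lambda^A\big).
\end{cases}
\end{equation}
In the notation of that paper, $\varphi=\Phi_{B\to A}$ is the inhibition and $\psi=\Phi_{A\to B}$ is the retroaction. The proportions of the two populations are absorbed in the kernels: $(k_1,k_2,k_3,k_4)=(\alpha h_1,(1-\alpha)h_2,(1-\alpha)h_3,\alpha h_4)$. Our subject is the main convergence result of \cite{DLP}, Theorem~3.10, which concerns only the deterministic system \eqref{eq:model}. All numbers and comments refer to the arXiv version of May 2021.

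\subsection{Earlier work}

\subsubsection{Hawkes processes}

The longtime behavior of a single linear mean-field population is described in \cite{DFH}. Stabilization of a finite Hawkes system by an inhibitory population is studied in \cite{RL}. For \eqref{eq:model}, the only earlier proof we know is in \cite[Section~8]{DLP}. It compares the lower and upper limits of the two intensities. We keep this strategy, together with the maps $\Psi_1,\Psi_2,\Phi$ and the set $\cU_\Phi$ introduced there.

\subsubsection{Negative feedback and nonlocal competition}

Bounding lower and upper limits by one another is the classical method of fluctuations; see \cite{Thieme} for nonmonotone integral equations. It also underlies the small-gain theorems for monotone systems under negative feedback \cite{AS,ES}, in whose language $\Psi_1$ and $\Psi_2$ are input-output characteristics. Lemma~\ref{lem:scalar} below is a standard estimate of this kind.

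Our results on boundedness were suggested by those of Hamel and Ryzhik \cite{HR} for the nonlocal Fisher--KPP equation. They prove boundedness when the competition kernel is bounded below near the origin, and they exhibit exponential growth for a kernel made of two Dirac masses away from it. None of the results just mentioned is used in our proofs.

\subsection{Convergence and unbounded oscillations}

The simplification comes from letting $\Psi_1$ and $\Psi_2$ take the value $+\infty$. The four inequalities between the lower and upper limits then hold with no side condition, and they all follow from one scalar lemma. They place the equilibrium between the lower and upper limits of $\lambda^B$, and the theorem follows at once.

One assertion of \cite[Theorem~3.10]{DLP} is not obtained in this way, namely
\begin{equation}\tag{S}\label{eq:S}
\sup_{t\ge0}\lambda^B_t<\infty .
\end{equation}
It cannot be proved as stated, because \emph{it is false under the hypotheses of that theorem} (Proposition~\ref{prop:example}). We prove all the other assertions in full. The same short argument gives \eqref{eq:S} under the extra condition that the original proof implicitly uses. A separate argument gives \eqref{eq:S} in further cases, which include all the kernels used in the examples of \cite{DLP}.

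\subsection{Organization of the paper}

Hypotheses and results are stated in Section~\ref{sec:results}. The convergence theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:bounded} contains the counterexample and the additional results on \eqref{eq:S}; nothing in it is needed for Section~\ref{sec:proof}.

\section{Long time dynamics of the mean-field limit}\label{sec:results}

\subsection{Hypotheses}

The following is in force throughout.

\begin{assumption}\label{ass:main}
The kernels $k_i$ are nonnegative, with finite integrals $\kappa_i$ over $[0,\infty)$, and
\[
\kappa_2>0,\qquad \kappa_4>0,\qquad \kappa_3<1,\qquad \mu_A>0,\qquad \mu_B\ge0 .
\]
The function $\varphi$ is continuous and nonincreasing, with $\varphi(0)=1$ and limit $\varphi(\infty)=0$. The function $\psi$ is continuous and nondecreasing, with $\psi(0)=0$ and limit $\psi(\infty)=\infty$. The pair $(\lambda^A,\lambda^B)$ is a continuous nonnegative solution of \eqref{eq:model} on $[0,\infty)$.
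\end{assumption}

In \cite{DLP} it is also assumed that $\varphi$ and $\psi$ are Lipschitz, which ensures existence and uniqueness of the solution, and that the kernels tend to $0$ at infinity. We use neither property.

For a nonnegative function $f$, let $\ul f$ and $\ol f$ be its lower and upper limits as $t\to\infty$. They are taken in $[0,\infty]$, with the convention $0\cdot\infty=0$. Those of $\lambda^A$ and $\lambda^B$ are written $\ul\ell_A,\ol\ell_A$ and $\ul\ell_B,\ol\ell_B$. Set
\[
m:=\frac{\mu_B}{1-\kappa_3},\qquad
\cI:=\{x\in[0,\infty):\ \kappa_1\varphi(\kappa_2x)<1\},
\]
and define, for $x\in[0,\infty]$,
\[
\Psi_1(x):=\begin{cases}
\dfrac{\mu_A\varphi(\kappa_2x)}{1-\kappa_1\varphi(\kappa_2x)}&\text{if }\kappa_1\varphi(\kappa_2x)<1,\\[8pt]
\infty&\text{otherwise,}
\end{cases}
\qquad
\Psi_2(x):=\frac{\mu_B+\psi(\kappa_4x)}{1-\kappa_3},
\qquad
\Phi:=\Psi_2\circ\Psi_1 .
\]
Since $\mu_A>0$, the map $\Psi_1$ is continuous from $[0,\infty]$ to itself. It is nonincreasing, while $\Psi_2$ is continuous and nondecreasing. So $\Phi$ is continuous and nonincreasing, with $\Phi(\infty)=m$, and for finite $x$ we have $\Phi(x)<\infty$ exactly when $x\in\cI$. The function $\Phi(x)-x$ thus decreases strictly on $\cI$ and has a unique zero $\ell\in\cI$. Moreover, for all $x\in[0,\infty]$,
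\begin{equation}\label{eq:sign}
x\le\Phi(x)\iff x\le\ell,\qquad\qquad \Phi(x)\le x\iff \ell\le x .
\end{equation}
The convergence part of the theorem uses the following hypothesis, which is \cite[Assumption~3.9]{DLP}.

\begin{assumption}\label{ass:U}
The only element of
\[
\cU_\Phi:=\big\{(x,y)\in\cI^2:\ \Phi(y)\le x\le\ell\le y\le\Phi(x),\ m\le x\big\}
\]
is $(\ell,\ell)$.
\end{assumption}

\subsection{The main convergence result}

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass:main}, the following holds.
\begin{enumerate}
\item We have $m\le\ul\ell_B\le\ell\le\ol\ell_B$ and $\kappa_1\varphi(\kappa_2\ol\ell_B)<1$. In particular, $\ol\ell_B\in\cI$ whenever \eqref{eq:S} holds. If $\ul\ell_B\in\cI$, then both intensities are bounded and $(\ul\ell_B,\ol\ell_B)\in\cU_\Phi$.
\item If $\lambda^A_t\to\ell_A$ as $t\to\infty$, then $\lambda^B_t\to\Psi_2(\ell_A)$.
\item Under Assumption~\ref{ass:U}, the following are equivalent:
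\begin{enumerate}
\item $\ul\ell_B\in\cI$;
\item $\lambda^B_t$ has a finite limit as $t\to\infty$.
\end{enumerate}
When they hold, both intensities are bounded and $(\lambda^A_t,\lambda^B_t)\to(\Psi_1(\ell),\ell)$.
\end{enumerate}
\end{theorem}

Items 2 and 3 are those of \cite[Theorem~3.10]{DLP}. Item 1 there consists of \eqref{eq:S}, the bound $\ul\ell_B\ge m$, and $\ol\ell_B\in\cI$. So Theorem~\ref{th:main} together with \eqref{eq:S} contains the whole original statement.

\subsection{Subcriticality of population $B$}

\begin{proposition}[Failure of \eqref{eq:S}]\label{prop:example}
Take $\varphi(x)=\max(1-x,0)$, $\psi(x)=x$, $\mu_A=128$, $\mu_B=0$ and
\[
k_1=8\cdot\mathbf 1_{[0,5]},\qquad k_2=\mathbf 1_{[1,2]},\qquad k_3=0,\qquad k_4=\mathbf 1_{[0,1]} .
\]
These data satisfy all the standing hypotheses of \cite[Theorem~3.10]{DLP}. For every integer $n\ge0$, the solution of \eqref{eq:model} satisfies
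\[
\lambda^B_{4n+1}\ge 64\cdot4^n\qquad\text{and}\qquad\lambda^B_{4n+3}=0 .
\]
\end{proposition}

In this example the inhibition takes one unit of time to start acting. We say that the feedback has \emph{no dead time} if $\int_0^\varepsilon k_2>0$ and $\int_0^\varepsilon k_4>0$ for every $\varepsilon>0$. This is the case for indicators of intervals $[0,\theta]$ and for exponential and Erlang kernels.

\begin{proposition}[Sufficient conditions for \eqref{eq:S}]\label{prop:bounded}
Under Assumption~\ref{ass:main}, both intensities are bounded in each of the following cases:
\begin{enumerate}
\item the feedback has no dead time;
\item $\kappa_1\varphi(\kappa_2\ul\ell_B)\le1$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:conv}
Under Assumptions~\ref{ass:main} and~\ref{ass:U}, condition $\ul\ell_B\in\cI$ always holds. Hence \eqref{eq:S} holds and $(\lambda^A_t,\lambda^B_t)\to(\Psi_1(\ell),\ell)$.
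\end{corollary}

The original theorem is therefore correct as printed when the feedback has no dead time, and also when Assumption~\ref{ass:U} is imposed from the start.

\subsection{Remarks on the main convergence result}

The proof in \cite{DLP} passes through two propositions of a priori estimates (8.2 and 8.4), a theorem excluding $\lambda^A_t\to\infty$ (3.6), a second boundedness argument for $B$, and case distinctions to locate $\ol\ell_B$ and $\ell$. Lemma~\ref{lem:scalar} and \eqref{eq:sign} replace all of these steps.

The gap concerning \eqref{eq:S} is in the first paragraph of the proof of item~1 in \cite[Section~8.2.2]{DLP}. That paragraph uses the boundedness of $\lambda^A$. This was established in the proof of Proposition~8.4 only under the condition $\ul\ell_B\in\cI$, which item~1 does not assume.

Finally, it is conjectured in \cite[Section~3.3.3]{DLP} that $\ul\ell_B\in\cI$ whenever $\varphi$ is convex. Proposition~\ref{prop:example} disproves this for general kernels: there $\varphi$ is convex, $\ul\ell_B=0$ and $\cI=(39/40,\infty)$.

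\section{Proof of the main convergence result}\label{sec:proof}

\subsection{An a priori estimate for a scalar equation}

\begin{lemma}\label{lem:scalar}
Let $k\ge0$ have finite integral $\kappa$, and let $x\ge0$ be continuous on $[0,\infty)$. Then
\begin{equation}\label{eq:fatou}
\kappa\,\ul x\le\ul{k*x}\le\ol{k*x}\le\kappa\,\ol x .
\end{equation}
If moreover $x=p+q\cdot(k*x)$ with $p\ge0$ and $0\le q\le1$, then
\begin{equation}\label{eq:scalar}
\ul x\ge\ul p+\kappa\,\ul q\,\ul x,
\qquad\text{and}\qquad
\ol x\le\frac{\ol p}{1-\kappa\,\ol q}\quad\text{if }\kappa\,\ol q<1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $k*x(t)=\int_0^\infty k(s)x(t-s)\mathbf 1_{s\le t}\,\rmd s$. The first inequality in \eqref{eq:fatou} is Fatou's lemma. The last one is the reverse Fatou lemma if $x$ is bounded, and is trivial otherwise. The first inequality in \eqref{eq:scalar} follows.

For the second, we may assume $\ol p<\infty$. Choose $T$, $C$ and $\rho<1$ such that $p\le C$ and $\kappa q\le\rho$ on $[T,\infty)$. If the maximum of $x$ over an interval $[0,t]$ is attained at some $s\ge T$, then $x(s)\le C+\rho\,x(s)$. Hence $x$ is bounded by the larger of $\max_{[0,T]}x$ and $C/(1-\rho)$. Now \eqref{eq:fatou} gives $\ol x\le\ol p+\kappa\,\ol q\,\ol x$ with $\ol x$ finite, which is the claim.
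\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\paragraph{Population $A$.}
The first equation in \eqref{eq:model} has the form of Lemma~\ref{lem:scalar}, with $k=k_1$, $q=\varphi(k_2*\lambda^B)$ and $p=\mu_Aq$. By \eqref{eq:fatou},
\begin{equation}\label{eq:q}
\varphi(\kappa_2\ol\ell_B)\le\ul q\le\ol q\le\varphi(\kappa_2\ul\ell_B).
\end{equation}
The first half of \eqref{eq:scalar} gives $\ul\ell_A\ge(\mu_A+\kappa_1\ul\ell_A)\,\varphi(\kappa_2\ol\ell_B)$. As $\mu_A>0$, this forces $\ul\ell_A=\infty$ if $\kappa_1\varphi(\kappa_2\ol\ell_B)\ge1$. Together with the second half of \eqref{eq:scalar}, we get in all cases
\begin{equation}\label{eq:A}
\Psi_1(\ol\ell_B)\le\ul\ell_A\le\ol\ell_A\le\Psi_1(\ul\ell_B).
\end{equation}

\paragraph{Population $B$.}
The second equation has the same form, with $k=k_3$, $q=1$ and $p=\mu_B+\psi(k_4*\lambda^A)$. By \eqref{eq:fatou}, $\mu_B+\psi(\kappa_4\ul\ell_A)\le\ul p\le\ol p\le\mu_B+\psi(\kappa_4\ol\ell_A)$. As $\kappa_3<1$, \eqref{eq:scalar} gives
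\begin{equation}\label{eq:B}
\Psi_2(\ul\ell_A)\le\ul\ell_B\le\ol\ell_B\le\Psi_2(\ol\ell_A).
\end{equation}

\paragraph{Item 1.}
Combining \eqref{eq:A} and \eqref{eq:B}, we obtain $\Phi(\ol\ell_B)\le\ul\ell_B\le\ol\ell_B\le\Phi(\ul\ell_B)$. By \eqref{eq:sign}, this improves to
\begin{equation}\label{eq:chain}
m\le\Phi(\ol\ell_B)\le\ul\ell_B\le\ell\le\ol\ell_B\le\Phi(\ul\ell_B).
\end{equation}
In particular $\kappa_1\varphi(\kappa_2\ol\ell_B)\le\kappa_1\varphi(\kappa_2\ell)<1$. If $\ul\ell_B\in\cI$, the right-hand sides of \eqref{eq:A} and \eqref{eq:chain} are finite. Both intensities, being continuous, are then bounded, and \eqref{eq:chain} says that $(\ul\ell_B,\ol\ell_B)\in\cU_\Phi$.

\paragraph{Item 2.}
This is \eqref{eq:B} with $\ul\ell_A=\ol\ell_A$.

\paragraph{Item 3.}
If (a) holds, then $\ul\ell_B=\ol\ell_B=\ell$ by item~1 and Assumption~\ref{ass:U}, which gives (b). If (b) holds, then $\ul\ell_B=\ol\ell_B=\ell\in\cI$ by \eqref{eq:chain}, which gives (a). In either case the intensities are bounded by item~1, and $\lambda^A_t\to\Psi_1(\ell)$ by \eqref{eq:A}. \qed

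\section{Proofs concerning subcriticality}\label{sec:bounded}

\subsection{Unbounded oscillations (Proposition~\ref{prop:example})}

Here $\lambda^B_t=\int_{\max(t-1,0)}^t\lambda^A_u\,\rmd u$ and
\[
\lambda^A=\big(128+k_1*\lambda^A\big)\,\varphi\big(K*\lambda^A\big),
\qquad K(s):=k_2*k_4(s)=\max(1-|s-2|,0).
\]
The kernel $K$ is supported by $[1,3]$. So on each successive unit interval the inhibition factor is already known, and the equation is a linear Volterra equation. It therefore has a unique continuous solution, which is nonnegative.

Let $\varepsilon_n:=(1-2^{-n})/4$ and $J_n:=[4n+\varepsilon_n,\,4n+1-\varepsilon_n]$. The length of $J_n$ lies between $1/2$ and $1$. We prove by induction that
\begin{equation}\label{eq:pulse}
\lambda^A\ge128\cdot4^n\quad\text{on }J_n .
\end{equation}
For $n=0$ this holds because $K*\lambda^A=0$ on $[0,1]$. Assume \eqref{eq:pulse}, and write $J_n=[c,d]$ and $\eta:=\varepsilon_{n+1}-\varepsilon_n=2^{-n-3}$.

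\paragraph{The pulse silences $A$.}
Let $t\in Q:=[c+1+\eta,\,d+3-\eta]$. The interval $[t-d,t-c]$ meets $[1,3]$ in an interval of length at least $\eta$. The integral of $K$ over such an interval is at least $\eta^2/2$. Hence $K*\lambda^A(t)\ge128\cdot4^n\eta^2/2=1$, and so $\lambda^A=0$ on $Q$.

\paragraph{The silence releases a larger pulse.}
Let $t\in J_{n+1}=[c+4+\eta,\,d+4-\eta]$. Then $[t-3,t-1]\subset Q$, so $K*\lambda^A(t)=0$. Also $J_n\subset[t-5,t]$. Therefore
\[
\lambda^A_t\ge8\int_{J_n}\lambda^A_u\,\rmd u\ge128\cdot4^{n+1},
\]
which completes the induction.

\medskip
Since $J_n\subset[4n,4n+1]$, we get $\lambda^B_{4n+1}\ge64\cdot4^n$. Since $[4n+2,4n+3]\subset Q$, we get $\lambda^B_{4n+3}=0$. \qed

\subsection{Boundedness (Proposition~\ref{prop:bounded})}

By \eqref{eq:B}, it suffices to bound $\lambda^A$. Suppose that it is unbounded.

\paragraph{Rescaling at record times.}
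Choose $t_n\to\infty$ such that $M_n:=\lambda^A_{t_n}=\max_{[0,t_n]}\lambda^A\to\infty$. Extend the intensities by $0$ to negative times, and set $u_n(t):=\lambda^A_{t_n+t}/M_n\in[0,1]$ for $t\le0$. For functions on $(-\infty,0]$, convolution means $k*u(t)=\int_0^\infty k(s)u(t-s)\,\rmd s$.

Along a subsequence, $u_n$ converges weakly-$*$ in $L^\infty(-\infty,0)$ to some $u$ with $0\le u\le1$. Then $k_i*u_n\to k_i*u$ pointwise, and $k_i*u$ is continuous. The reverse Fatou lemma, applied on bounded measurable sets, gives $u\le\limsup_n u_n$ almost everywhere. For fixed $t\le0$ and large $n$,
\begin{equation}\label{eq:un}
u_n(t)=\Big(\frac{\mu_A}{M_n}+k_1*u_n(t)\Big)\,\varphi\big(k_2*\lambda^B(t_n+t)\big).
\end{equation}
Put $g:=\varphi(\kappa_2\ul\ell_B)\,k_1$. By \eqref{eq:q}, $\limsup_nu_n\le g*u$ everywhere. Since $u_n(0)=1$, this yields
\begin{equation}\label{eq:sub}
u\le g*u\quad\text{a.e.},\qquad\qquad g*u(0)\ge1 .
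\end{equation}
Consider the open set $O:=\{t<0:\ k_4*u(t)>0\}$. For $t\in O$ we have $\lambda^B_{t_n+t}\ge\psi(M_n\,k_4*u_n(t))\to\infty$. At any $t$ with $k_2*\mathbf 1_O(t)>0$, Fatou's lemma then gives $k_2*\lambda^B(t_n+t)\to\infty$, and so $u_n(t)\to0$ by \eqref{eq:un}. Thus
\begin{equation}\label{eq:kill}
u=0\quad\text{a.e. on }\{k_2*\mathbf 1_O>0\}.
\end{equation}
In both cases we show that \eqref{eq:sub} and \eqref{eq:kill} are incompatible.

\paragraph{Case 1: no dead time.}
As $O$ is open, $k_2*\mathbf 1_O>0$ on $O$, so $u=0$ a.e.\ on $O$. Outside $O$ we use Steinhaus' classical argument. Let $F$ be a bounded measurable subset of $\{t<0:u(t)>0\}\setminus O$. On $F$ we have $k_4*u=0$, hence $k_4*\mathbf 1_F=0$. Integrating over $F$ gives
\[
\int_0^\infty k_4(s)\,|F\cap(F+s)|\,\rmd s=0 .
\]
Since $|F\cap(F+s)|\to|F|$ as $s\to0$, and $k_4$ has mass arbitrarily close to $0$, we get $|F|=0$. So $u=0$ a.e., which contradicts $g*u(0)\ge1$.

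\paragraph{Case 2: $\int g\le1$.}
Let $w:=1-u\ge0$. By \eqref{eq:sub}, we have $\int g=1$, $g*w(0)=0$, and $g*w\le w$ a.e. By induction, $g^{*j}*w(0)=0$ for all $j\ge1$.

The function $\min(g,1)*\min(g,1)$ is continuous and not identically zero, so it is positive on some interval $(c,d)$. Then $g^{*2j}>0$ on $(jc,jd)$, and these intervals cover a half-line $(L,\infty)$. Hence $u=1$ a.e.\ on $(-\infty,-L)$. On this half-line $k_4*u=\kappa_4>0$, and therefore $k_2*\mathbf 1_O=\kappa_2>0$. This contradicts \eqref{eq:kill}. \qed

\subsection{Removing the a priori condition (Corollary~\ref{cor:conv})}

Recall from \eqref{eq:chain} that $\ul\ell_B$ is finite. If $\kappa_1<1$, then $\cI=[0,\infty)$ and there is nothing to prove. Otherwise $\cI=(x^*,\infty)$, where $\kappa_1\varphi(\kappa_2x^*)=1$ and $\Phi(x^*)=\infty$.

We claim that $\Phi(y)>x^*$ for every finite $y$. If $\Phi(y)\le x^*$, then $\Phi(y)<\ell$, so $y>\ell$. By continuity there is $x\in(x^*,\ell)$ with $\Phi(x)\ge y$. Then
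\[
m\le\Phi(y)<x<\ell<y\le\Phi(x),
\]
so $(x,y)\in\cU_\Phi$, contrary to Assumption~\ref{ass:U}. This proves the claim.

Letting $y\to\infty$ gives $x^*\le m\le\ul\ell_B$. Hence $\kappa_1\varphi(\kappa_2\ul\ell_B)\le1$, and $\ol\ell_B<\infty$ by Proposition~\ref{prop:bounded}. By \eqref{eq:chain} and the claim, $\ul\ell_B\ge\Phi(\ol\ell_B)>x^*$, that is, $\ul\ell_B\in\cI$. Item~3 of Theorem~\ref{th:main} gives the rest. \qed

\end{document}
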